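# Trigonometric Extension of the Long-Range Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a trigonometric extension of the Hubbard ring with $1/r$ hopping and solve it. The kinetic energy is unchanged, and the interaction is read off from a truncated quantum determinant. For every length, filling and coupling the Hamiltonian is equivalent to a direct sum of free-fermion systems, and all $4^L$ energies are given by square roots. The two Yangians of the rational model are replaced by two commuting actions of $U_q(\widehat{sl}_2)$, exact on the finite ring. As examples we recover the spectrum of the $q$-deformed Haldane–Shastry chain at infinite coupling and find the exact threshold for a ferromagnetic ground state, which the rational model does not have.

## §1 Introduction

A free Fermi gas is solved by its conserved momenta. An interaction normally destroys them, and a closed solution survives only if another algebra takes their place. In one dimension this algebra often comes from the RTT relation

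$$\check R(x/y)\,\big(\mathcal T(x)\otimes \mathcal T(y)\big)=\big(\mathcal T(y)\otimes \mathcal T(x)\big)\,\check R(x/y).\tag{1.1}$$

The six-vertex $R$-matrix gives $U_q(\widehat{sl}_2)$, and its rational limit gives the Yangian $Y(sl_2)$.

Ge, Xue and Wang [1] exhibited the Yangian in the Hubbard and Haldane–Shastry chains. They then used a truncated solution of eq. (1.1) to obtain a trigonometric Goryachev–Chaplygin gyrostat. That model has only a few degrees of freedom, and its spectrum was not computed. Their chains remained rational. What is now known about the chains falls into three groups.

**(a) The nearest-neighbour Hubbard model.** It has the symmetry $Y(sl_2)\oplus Y(sl_2)$ [2], but only on the infinite line [3]. Its $q$-deformation [4] is solved by Bethe equations, and the quantum affine algebra found there is a symmetry of the $R$-matrix. The extensions in [5] obtain a quantum affine symmetry by enlarging the local space while keeping the old energy levels.

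**(b) The Haldane–Shastry chain.** Its Yangian is exact on a finite ring [6]. The trigonometric extension is due to Uglov [7] and was developed in [8], with graded versions in [9]. These are exchange models with no Hubbard coupling $U$.

**(c) The Hubbard ring with $1/r$ hopping.** Gebhard and Ruckenstein [10] introduced it and conjectured its spectrum, which was tested numerically in [11]. Göhmann and Inozemtsev [3] found an exact $Y(sl_2)\oplus Y(sl_2)$ symmetry. The model tends to (b) at strong coupling.

We know of no trigonometric extension of (c). The aim of this paper is to construct one and to find its whole spectrum. The steps are:

1. Define the deformed interaction (§2).
2. Construct a Hecke algebra module with two distinguished bases (§3).
3. Realize the electron operators in the first basis and carry them to the second (§4).
4. Read off the conserved quantities, energies and symmetries (§5).

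Examples are given in §6.

The use of affine Hecke algebras for long-range chains comes from [6–8]. The ladder operators of §3 are those of affine Schur–Weyl duality [12], and the change of basis uses one of Cherednik's automorphisms [13]. The rational limit of our energy formula is the formula of [10], and we claim no priority for that limit. The new results concern the deformed model.

## §2 The Model and Its Spectrum

### 2.1 The Hamiltonian

Fix a length $L\ge2$ and a deformation parameter $t=q^2>0$, with $t\ne1$ unless stated otherwise. Put

$$[n]=\frac{t^n-1}{t-1},\qquad p_a=\frac{[a]}{[L]},\qquad \beta(u,v)=\frac{tu-v}{u-v}.$$

We often use

$$\beta(u,tu)=0,\qquad \beta(v,u)\,\beta(u,tv)=t.\tag{2.1}$$

For a list $\mathbf w$, the symbols $\beta(u,\mathbf w)$ and $\beta(\mathbf w,u)$ denote products over its entries.

A state of $m$ up and $n$ down electrons is a polynomial $\psi(x_1,\dots,x_m;y_1,\dots,y_n)$. It is antisymmetric in the $x$'s and in the $y$'s, and has degree at most $L-1$ in each variable. We write $N=m+n$. The exponents are the momenta, and the kinetic energy is

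$$K=\sum_i x_i\partial_{x_i}+\sum_j y_j\partial_{y_j}.\tag{2.2}$$

The sites form the set $\Omega$ of $L$-th roots of unity. A configuration assigns to each site one of four letters:

$$1={\uparrow},\qquad 2={\downarrow},\qquad 3=\circ\ \text{(empty)},\qquad 4=\bullet\ \text{(doubly occupied)}.$$

Let $\mathbf w_i$ list the $n_i$ sites carrying letter $i$. The amplitude of the configuration is defined as

$$\Psi(\mathbf w_1;\mathbf w_2;\mathbf w_3;\mathbf w_4)=\psi(\mathbf w_4,\mathbf w_1;\ \mathbf w_2,\ t\mathbf w_4).\tag{2.3}$$

So a down electron is evaluated at $tw$ instead of $w$ when an up electron occupies the site $w$. This is the only deformation.

For fixed up positions the $L$ down nodes are distinct. By Lagrange interpolation the numbers $\Psi$ are therefore coordinates on the space of states. Let $D$ multiply $\Psi$ by $n_4$. The Hamiltonian is

$$H=K+UD.\tag{2.4}$$

At $t=1$, eq. (2.3) is the Fourier transform and $D=\sum n_{w\uparrow}n_{w\downarrow}$. Then $H$ is the model of [10] with bandwidth $L$, up to a chemical potential.

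The definition is motivated by eq. (1.1). In the Hecke construction of transfer matrices, particles at points $z_i$ have quantum determinant $\prod_i(u-tz_i)/(u-z_i)$, up to normalization. At the points (2.3) this becomes a polynomial after multiplication by $u^L-1$, so it is truncated. The coefficient of $u^{-L}$ in its logarithm is $(1-t^L)\big(N+(t^L-1)D\big)/L$. The proofs below do not use this remark.

### 2.2 The result

Let $I$ and $J$ be subsets of $\{0,\dots,L-1\}$. Call $a\in\{1,\dots,L-1\}$ a *descent* of $I$ if $a-1\in I$ and $a\notin I$. Put

$$\varepsilon_a^\pm=\tfrac12\Big(L+U\pm\sqrt{(L+U)^2-4LUp_a}\Big),\tag{2.5}$$

$$\varepsilon_b(I)=\begin{cases}\varepsilon^+_{b+1}&\text{if } b+1\text{ is a descent},\\ \varepsilon^-_b&\text{if } b\text{ is a descent},\\ L-1-b+U&\text{for the other } b\in I,\\ b&\text{for the other } b\notin I.\end{cases}\tag{2.6}$$

We shall prove three statements.

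**(A)** *The eigenvalues of $H$ with $m$ up and $n$ down electrons, counted with multiplicity, are*

$$E(I,J)=\sum_{b\in I}b+\sum_{b\in J}\varepsilon_b(I),\qquad |I|=m,\quad |J|=n.\tag{2.7}$$

**(B)** *There is a positive scalar product in which $K$ and $D$ are both self-adjoint. They obey the Dolan–Grady relations* [14]

$$[D,[D,[D,K]]]=[D,K],\qquad [K,[K,[K,D]]]=L^2[K,D].\tag{2.8}$$

**(C)** *For every $U$, the operator $H-\frac12(L-1+U)N$ commutes with two mutually commuting level-zero actions of $U_q(\widehat{sl}_2)$, one for spin and one for charge.*

The scalar product in (B) depends on $t$ and in general differs from the free-fermion one. It is given in §5.3.

## §3 The Hecke Algebra and Its Two Bases

### 3.1 Functions of orderings

Take $L$ distinct nonzero numbers and consider functions $f(u)$ of their orderings $u=(u_1,\dots,u_L)$. Let $s_i$ exchange $u_i$ and $u_{i+1}$, and define

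$$\begin{aligned}(T_if)(u)&=\big(t-\beta(u_i,u_{i+1})\big)f(u)+\beta(u_i,u_{i+1})f(s_iu),\\ (\pi f)(u)&=\mu(u_L)\,f(u_L,u_1,\dots,u_{L-1}),\end{aligned}\tag{3.1}$$

where $\mu$ is a nonvanishing function. These are the Demazure–Lusztig operators and a cyclic shift.

Let $Y_j$ be multiplication by $u_j$, and put $T_0=T_L=\pi T_1\pi^{-1}$. The $T_i$ obey the braid relations, $T_i$ commutes with $Y_j$ for $j\ne i,i+1$, and

$$(T_i-t)(T_i+1)=0,\quad T_iY_iT_i=tY_{i+1},\quad \pi T_{i+1}=T_i\pi,\quad \pi Y_{j+1}=Y_j\pi.\tag{3.2}$$

In the last two relations the indices are taken modulo $L$. We need two cases.

**(i) The module $M_\Omega$.** The numbers are those of $\Omega$, and $\mu(w)=w$. Here we write $Z_j$ for the multiplication operators.

**(ii) The module $M$.** The numbers are $1,t,\dots,t^{L-1}$, and $\mu$ is a constant $\nu$. The coefficient of $f(s_iu)$ already vanishes when $u_{i+1}=tu_i$, and we set it to zero also when $u_i=tu_{i+1}$. The relations still hold. Apart from factors common to both sides, they involve these coefficients only through the products $\beta(u,v)\beta(v,u)$, which are unchanged.

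A *block* is a set of consecutive positions. We say $f$ has *type* $\chi\in\{t,-1\}$ on a block if $T_if=\chi f$ inside it.

In $M$, a vector of type $t$ is supported on orderings in which $t^{a-1}$ precedes $t^a$ whenever both lie in the block. For type $-1$ the order is the opposite. Call such orderings *admissible*. In $M_\Omega$ all orderings are admissible.

To see the support property, note that orderings with the same relative order of all pairs $t^{a-1},t^a$ are connected by swaps of other pairs. Along such a swap the eigenvalue equation relates the two values of $f$ by a nonzero factor. Each pair $t^{a-1},t^a$ is adjacent in one of these orderings, and there $T_i$ acts by $t$ or $-1$ according to their order.

On a block of size $k$, the projectors on the two types are given at admissible $u$ by Macdonald's formulas [15]:

$$\begin{aligned}(P_tf)(u)&=\frac1{[k]!}\sum_{u'}\prod_{i<j}\beta(u'_j,u'_i)\,f(u'),\\ (P_{-1}f)(u)&=\frac1{[k]!}\prod_{i<j}\beta(u_i,u_j)\sum_{u'}\operatorname{sgn}(u,u')\,f(u').\end{aligned}\tag{3.3}$$

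Here $u'$ runs over admissible reorderings of the block.

These formulas survive the modification in (ii). Before it, each projector has rank one on the reorderings of the block, and either its vector or its covector vanishes off the admissible orderings. The $T_i$ are triangular with respect to the relative orders, and the modification keeps their diagonal parts. So the restricted vector and covector are still eigenvectors, with the same pairing.

### 3.2 Equivalence of the two modules

In $M$ define, with a constant $\kappa\neq0$,

$$Z_j=\kappa\,Y_jT_jT_{j+1}\cdots T_{j+L-2}\,\pi=\kappa\,t^{L-j}\,T_j^{-1}\cdots T_{L-1}^{-1}\,(Y_L\pi)\,T_1\cdots T_{j-1}.\tag{3.4}$$

The first form gives $\pi Z_{j+1}=Z_j\pi$. The operator $Y_L\pi$ satisfies the same relations with $T_1,\dots,T_{L-1}$ as $\pi$ does. The second form therefore shows that the $Z_j$ are Bernstein generators of an affine Hecke algebra. They commute, they satisfy $T_iZ_iT_i=tZ_{i+1}$, and their symmetric polynomials commute with the $T_i$.

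We claim that *for suitable $\kappa$ and $\nu$ there is an isomorphism $M\cong M_\Omega$ respecting $T_i$, $\pi$ and $Z_j$.*

To prove this, let $d(u)$ be the sum of those $a$ for which $t^a$ precedes $t^{a-1}$. Put $R=\omega^{d(u)}$ with $\omega=e^{2\pi i/L}$. Moving the last entry to the front lowers $d$ by $1$ modulo $L$. Hence $R$ commutes with $T_i$ and $Y_j$, while

$$R\pi R^{-1}=\omega\pi,\qquad RZ_jR^{-1}=\omega Z_j.\tag{3.5}$$

Up to scale, $M$ has exactly one vector of type $t$ on all $L$ positions. It is an eigenvector of $R$ and of the elementary symmetric polynomials $e_r(Z)$. By eq. (3.5) it is killed by $e_r(Z)$ for $0<r<L$. Choose $\kappa$ so that $e_L(Z)$ takes the value $\prod_{w\in\Omega}w$ on it.

We now use a standard fact [16]. If no two of $L$ distinct nonzero numbers have ratio $t$, then the affine Hecke algebra has a unique irreducible module with that central character, and its dimension is $L!$. Since $\dim M=L!$, we obtain $M\cong M_\Omega$ as modules for $T_i$ and $Z_j$.

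It remains to identify $\pi$. It permutes the $Z_j$ cyclically, so on $M_\Omega$ it is the cyclic shift times a function of $u$. The relations $\pi T_{i+1}=T_i\pi$ force this function to have the form $\mu(u_L)$. By Schur's lemma $R$ is proportional to $f(u)\mapsto f(\omega u)$, so eq. (3.5) gives $\mu(w)\propto w$. Rescaling $\nu$ at fixed $\kappa\nu$ makes $\mu(w)=w$. This proves the claim.

We thus have one space with two bases: the *site basis*, in which the $Z_j$ are diagonal, and the *momentum basis*, in which the $Y_j$ are diagonal.

### 3.3 Ladder operators

Split the positions into four consecutive blocks of sizes $n_1,\dots,n_4$. Consider vectors of type $-1$ on blocks 1, 2 and of type $t$ on blocks 3, 4. Let $\mathcal E$ be the direct sum of these spaces over all block sizes.

In either basis, such a vector has on admissible orderings the form

$$f(u)=\varphi(\mathbf w_1;\mathbf w_2;\mathbf w_3;\mathbf w_4)\prod\beta(u_i,u_j).$$

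The product runs over pairs $i<j$ inside block 1 or inside block 2. The function $\varphi$ is antisymmetric in each of its first two lists and symmetric in each of the last two. Coordinates in the site basis are thus labelled by configurations. In the momentum basis they are labelled by *words* $s_0s_1\dots s_{L-1}$, where $s_b$ is the letter carried by $t^b$.

Let $\sigma_i$ be $[k]$ times the projector on block $i$, where $k$ is the size of the block after a move.

- For $i=1,2,3$, the operator $E_i$ transfers the first position of block $i+1$ to block $i$ and applies $\sigma_i$. The operator $F_i$ transfers the last position of block $i$ to block $i+1$ and applies $\sigma_{i+1}$.
- Around the ring, $E_4=\sigma_4\pi$ moves the first entry of block 1 to the end of block 4, and $F_4=\sigma_1\pi^{-1}$ moves it back.

In eq. (3.3), sum first over orderings with a fixed moving entry $w$, using $\sum_{u}\prod_{i<j}\beta(u_i,u_j)=[k]!$. Each ladder operator becomes a sum over $w$, with the usual permutation signs in the antisymmetric lists. The amplitudes are as follows, where the lists exclude $w$.

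| $i$ | $E_i$ | amplitude of $E_i$ | amplitude of $F_i$ | condition for $w=t^b$ |
|---|---|---|---|---|
| 1 | ${\downarrow}\to{\uparrow}$ | $\beta(w,\mathbf w_2)$ | $\beta(\mathbf w_1,w)$ | $s_{b-1}\ne{\uparrow},\ s_{b+1}\ne{\downarrow}$ |
| 2 | $\circ\to{\downarrow}$ | $1$ | $\beta(\mathbf w_2,w)\beta(\mathbf w_3,w)$ | $s_{b-1}\ne{\downarrow},\circ$ |
| 3 | $\bullet\to\circ$ | $\beta(w,\mathbf w_3)$ | $\beta(\mathbf w_4,w)$ | $s_{b-1}\ne\bullet,\ s_{b+1}\ne\circ$ |
| 4 | ${\uparrow}\to\bullet$ | $\mu(w)\beta(w,\mathbf w_1)\beta(w,\mathbf w_4)$ | $1/\mu(w)$ | $s_{b+1}\ne{\uparrow},\bullet$ |

The last column applies only in the momentum basis, to both $E_i$ and $F_i$. It says that $w$ can stand last in block $i$ and first in the next block of an admissible ordering. Conditions on $s_{-1}$ and $s_L$ are void. All allowed amplitudes are nonzero.

Finally, in both bases rescale the coordinates by

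$$\Psi=\varphi\prod_{w\in\mathbf w_4}\Big(\mu(w){\prod_v}'\beta(w,v)\Big)^{-1}.\tag{3.6}$$

Here $v$ runs over the other entries of $\mathbf w_1$ and $\mathbf w_4$, and the prime omits vanishing factors. In the new coordinates $E_2$ and $E_4$ have amplitude $1$, the amplitude of $F_2$ is unchanged, and that of $F_4$ is $\beta(w,\mathbf w_1)\beta(w,\mathbf w_4)$.

In the site basis, using $\prod_{v\ne w}\beta(w,v)=[L]/L$, we also get

$$E_1:\ \frac{\beta(w,\mathbf w_2)}{\beta(\mathbf w_4,w)},\qquad F_1:\ \beta(\mathbf w_1,w)\beta(\mathbf w_4,w),\qquad E_3:\ \frac{[L]\,w}{L}\,\frac{\beta(\mathbf w_4,w)}{\beta(w,\mathbf w_2)}.\tag{3.7}$$

## §4 Realization on the Hubbard States

### 4.1 Homogeneous operators

Identify the amplitudes (2.3) with the site coordinates (3.6). The Hubbard states then form the space $\mathcal E$, and $D=n_4$ in both bases. The problem is to find $K$ in the momentum basis. For this we use operators that are homogeneous in the polynomial variables.

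In the following, $m$ and $n$ count the variables of the result, and a hat marks an omitted variable:

$$(A\psi)(x;y)=\sum_j(-1)^{n-j}\psi(x;\hat y_j),\qquad (A'\psi)(x;y)=\sum_j(-1)^{n-j}y_j^{L-1}\psi(x;\hat y_j),\tag{4.1}$$

$$\begin{aligned}(S^+\psi)(x;y)&=\sum_j(-1)^{m-j}\beta(x_j,y)\,\psi(\hat x_j;\,x_j,y),\\ (S^-\psi)(x;y)&=\sum_j(-1)^{j-1}\beta(x,y_j)\,\psi(x,y_j;\,\hat y_j),\end{aligned}\tag{4.2}$$

$$(\eta\psi)(x;y)=[L]\times\Big(\text{coefficient of }z^{L-1}\text{ in }\ \psi(z,x;\,y,tz)\,\beta(z,y)^{-1}\Big).\tag{4.3}$$

Antisymmetry of $\psi$ cancels all denominators, and the degree bounds are preserved. By homogeneity, $A$ and $S^\pm$ commute with $K$, while $A'$ raises $K$ by $L-1$ and $\eta$ lowers it by $L-1$.

Now evaluate these operators at the points (2.3). In eq. (4.2), terms coming from a doubly occupied site vanish by eq. (2.1). The polynomial $g(z)$ in eq. (4.3) has degree at most $2L-2$, so its coefficient of $z^{L-1}$ is $L^{-1}\sum_{w\in\Omega}w\,g(w)$. It vanishes at all occupied sites. Comparing with eq. (3.7) and using eq. (2.1), we find

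$$\begin{gathered}S^+=t^DE_1,\qquad S^-=F_1,\qquad \eta=(-t)^{-D}E_3,\\ A=(-1)^DE_2+E_4,\qquad A'=(-1)^DE_2'+t^{L-1}E_4'.\end{gathered}\tag{4.4}$$

A prime on $E_i$ means that $Z^{-1}$ is inserted at the moving position.

### 4.2 A triple commutator

The operator $A'$ contains $Z^{-1}$ and is complicated in the momentum basis. However, the combination

$$W=[S^+,\ A'\eta+t\,\eta A']\tag{4.5}$$

commutes with $K$ and turns out to be simple. Throughout this subsection, $n_i$, $m$ and $N$ refer to the initial state.

Insert eq. (4.4) into the four monomials $S^+A'\eta$, $S^+\eta A'$, $A'\eta S^+$ and $\eta A'S^+$. The scalars accompanying $E_2'$ are $1,-1,t,-t$. Those accompanying $E_4'$ are $(-1)^{n_4-1}t^L$ times $1,-t^{-1},1,-t^{-1}$. Since $E_1$ and $E_3$ commute,

$$W=[E_1,[E_2',E_3]_t]_t-(-1)^{n_4}t^L\,[E_3,[E_4',E_1]],\tag{4.6}$$

where $[X,X']_t=XX'-tX'X$.

Write $T_{i,k}=T_i\cdots T_k$ and $\bar T_{i,k}=T_i^{-1}\cdots T_k^{-1}$, with empty products equal to $1$. Let $g$ have a given type on positions $1,\dots,k$. Let $\sigma$ and $\sigma'$ be the normalized projectors of that type on positions $1,\dots,k+1$ and $2,\dots,k+1$. The coset expansions, with $j$ running from $1$ to $k+1$, are

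$$\begin{aligned}\text{type }t:&\quad\sigma g=\sum_jT_{j,k}\,g=t^k\sum_j\bar T_{j,k}\,g,\\ \text{type }{-1}:&\quad\sigma g=\sum_j(-1)^{k+1-j}t^{j-1}T_{j,k}\,g=\sum_j(-t)^{k+1-j}\bar T_{j,k}\,g.\end{aligned}$$

Subtracting the corresponding expansions of $\sigma'g$ leaves a single term:

$$\begin{aligned}\text{type }t:&\quad(\sigma-\sigma')g=T_{1,k}\,g,&(\sigma-t\sigma')g&=t^k\,\bar T_{1,k}\,g,\\ \text{type }{-1}:&\quad(\sigma-t\sigma')g=(-1)^kT_{1,k}\,g,&(\sigma-\sigma')g&=(-t)^k\,\bar T_{1,k}\,g.\end{aligned}\tag{4.7}$$

Suppose one operator adds an entry at the end of a block and another removes an entry from its front. Their two products differ only in having $\sigma$ or $\sigma'$ on that block. So each commutator in eq. (4.6) carries the moving entry straight through one block. With $j=n_1+n_2$, eq. (4.7) gives

$$\begin{aligned}{}[E_1,[E_2',E_3]_t]_t&=(-1)^{n_2}t^{n_3}\,\sigma_1\,T_{n_1+1,j}\,Z_{j+1}^{-1}\,\bar T_{j+1,j+n_3},\\ [E_3,[E_4',E_1]]&=(-t)^{n_1}\,\sigma_3\,T_{j+n_3,L-1}\,\pi Z_1^{-1}\,\bar T_{1,n_1}.\end{aligned}\tag{4.8}$$

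The first expression is zero if $n_4=0$, and the second is zero if $n_2=0$.

On the other hand, eq. (3.4) and the relation $T_iZ_{i+1}^{-1}=tZ_i^{-1}T_i^{-1}$ give

$$\begin{aligned}Y_1^{-1}\pi^{-1}&=\kappa\,t^{L-j-1}\,T_{1,j}\,Z_{j+1}^{-1}\,\bar T_{j+1,L-1},\\ Y_j^{-1}&=\kappa\,t^{j-1}\,T_{j,L-1}\,\pi Z_1^{-1}\,\bar T_{1,j-1}.\end{aligned}\tag{4.9}$$

Let $\hat F_4=\sigma_1Y_1^{-1}\pi^{-1}$ and $\hat F_2=\sigma_3Y_j^{-1}$. These are $F_4$ and $F_2$ with $Y^{-1}$ inserted at the moving position.

The factors in eq. (4.9) that are absent from eq. (4.8) act as scalars. In $\hat F_4$, the projector $\sigma_1$ absorbs $T_{1,n_1}$ and gives $(-1)^{n_1}$, and block 4 gives $t^{1-n_4}$. In $\hat F_2$, the projector $\sigma_3$ gives $t^{n_3}$, and block 2 gives $(-1)^{n_2-1}$. The two lines of eq. (4.8) are therefore

$$\kappa^{-1}(-1)^j\,\hat F_4\qquad\text{and}\qquad \kappa^{-1}(-1)^{j-1}t^{1-n_2-n_3}\,\hat F_2 .$$

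Using $j\equiv N \pmod 2$ and $L-n_2-n_3=m$, we arrive at

$$\widetilde W:=\kappa\,W(-1)^N=\hat F_4+(-1)^{n_4}\,t^{m+1}\hat F_2.\tag{4.10}$$

To sum up, the five operators $A$, $\widetilde W$, $S^\pm$ and $\eta$ have known commutators with $K$, and each changes a single letter of a word.

## §5 Conserved Momenta and Diagonalization

### 5.1 Free fermions

We now work in the momentum basis. For a word, let $I$ be the set of labels carrying $\uparrow$ or $\bullet$, and let $J$ be the set carrying $\downarrow$ or $\bullet$.

Regard $\Psi$ as an antisymmetric function of the lists $I$ and $J$, ordered as in eq. (2.3). Define $(c_b\Psi)(I;J)=\Psi(I;J,b)$, and let $c_b^+$ be the conjugate creation operator. The signs $(-1)^{n_4}$ in eqs. (4.4) and (4.10) are those produced by moving $b$ past the doubly occupied labels. Hence $A$ and $\widetilde W$ preserve $I$, and for fixed $I$ they are linear in $c_b^+$ and $c_b$ respectively.

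By the table of §3.3, they act only at the descents of $I$ and at the two ends. Put $c_{-1}=c_L=0$ and

$$\ell_a^+=c^+_{a-1}+c^+_a,\qquad \ell_a=p_ac_{a-1}+(1-p_a)c_a.$$

We claim that

$$A=\sum_a\ell_a^+,\qquad \widetilde W=\sum_a\rho_a\ell_a,\tag{5.1}$$

where $a$ runs over the descents, together with $a=0$ if $0\notin I$ and $a=L$ if $L-1\in I$. The coefficients are

$$\rho_a=t^{m+1}[L]\operatorname*{Res}_{u=t^a}\frac{\Phi(u)}{u^2(u-1)}\ne0,\qquad \Phi(u)=\prod_{v\in I}\frac{u-t^v}{u-t^{v+1}}.\tag{5.2}$$

The formula for $A$ is immediate. By eq. (4.10), the coefficients of $c_{a-1}$ and $c_a$ in $\widetilde W$ are

$$t^{1-a}\prod_{v\in I,\ v\ne a-1}\beta(t^{a-1},t^v)\qquad\text{and}\qquad t^{m+1-a}\prod_{v\notin I,\ v\ne a}\beta(t^v,t^a).$$

Take residues at $u=t^a$ in the identities

$$\prod_{v\in I}\beta(u/t,t^v)=t^m\Phi(u),\qquad \prod_{v\notin I}\beta(t^v,u)=\frac{u-t^L}{u-1}\,\Phi(u).$$

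The two coefficients become $p_a\rho_a$ and $(1-p_a)\rho_a$, which proves eq. (5.1).

Since $\{\ell_a,\ell_{a'}^+\}=\delta_{aa'}$, the anticommutator of $A$ and $\widetilde W$ is $\sum_a\rho_a$. The only other pole in eq. (5.2) is $u=0$, so the residue theorem gives

$$Q:=\{A,\widetilde W\}=t[L]\Big(1+(t^{-1}-1)\sum_{b\in I}t^{-b}\Big).\tag{5.3}$$

This operator commutes with both $K$ and $D$.

### 5.2 Conserved labels

Assume for the moment that $t$ is transcendental. Then $Q$ and $m$ determine $I$, so $K$ preserves $I$. Let $S_b^\pm$ and $\eta_b$ be the parts of $S^\pm$ and $\eta$ that add $b$ to $I$ or remove it. It follows that $S_b^\pm$ commute with $K$, and that $\eta_b$ lowers $K$ by $L-1$.

Multiplying the amplitudes in the first row of the table gives

$$[S_b^+,S_b^-]=-\frac{1}{(t-1)t^b}\operatorname*{Res}_{u=t^b}\Theta(u),\qquad \Theta(u)=t^{n_4}\beta(\mathbf w_1,u)\,\beta(u,\mathbf w_2).\tag{5.4}$$

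Forbidden moves correspond to vanishing residues. The poles of $\Theta$ are simple and $\Theta(\infty)=t^n$, so $K$ commutes with $\Theta(u)$.

Put $\bar v=v+1$ for $v\in I$, and $\bar v=v$ otherwise. By eq. (2.1),

$$\Theta(u)=\prod_{v\in I}\beta(t^v,u)\prod_{v\in J}\beta(u,t^{\bar v}).$$

Thus $K$ also preserves the multiset $\bar J=\{\bar v:v\in J\}$.

The map $v\mapsto\bar v$ identifies $a-1$ with $a$ at each descent and is otherwise injective. Hence $(I,\bar J)$ determines a word up to the replacements

$${\uparrow}{\downarrow}\ \longleftrightarrow\ \bullet\,\circ\tag{5.5}$$

on adjacent labels. We call either pair a *bond*.

The part of $A$ that adds $a$ to $\bar J$ is $\ell_a^+$, and the part of $\widetilde W$ that removes it is $\rho_a\ell_a$. So for each $I$, the operator $K$ commutes with every $\ell_a^+$ and $\ell_a$ separately.

At a descent, introduce the complementary fermion

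$$h_a^+=(1-p_a)c_{a-1}^+-p_ac_a^+,\qquad h_a=c_{a-1}-c_a.$$

Consider the occupation basis for the modes $\ell_a$, $h_a$ at the descents and the modes $c_b$ at the remaining labels. Its vectors are distinguished by $I$, $\bar J$ and the numbers $\ell_a^+\ell_a$. Therefore $K$ is diagonal in this basis.

### 5.3 The energies

We show that on the subspace with fixed $I$,

$$K=\sum_{b\in I}b+{\sum_{b\notin I}}'\,b\,c_b^+c_b+{\sum_{b\in I}}'(L-1-b)\,c_b^+c_b+L\sum_{\text{descents}}h_a^+h_a.\tag{5.6}$$

The primes omit the labels $a-1$ and $a$ of every descent.

Both sides are diagonal in the occupation basis. Their difference is unchanged by each of the following steps.

1. Fill or empty the modes $\ell_a$ until every descent is empty or full. This leaves both sides unchanged. The result is a single word without bonds, on which the right side equals $(L-1)n_4+\sum_{s_b={\uparrow},{\downarrow}}b$.
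2. Apply $\eta_b$ to the leftmost $\bullet$ of a run of $\bullet$'s. This move is allowed, creates no bond, and lowers both sides by $L-1$. Repeat until no $\bullet$ remains.
3. Apply $S_b^+$ to the rightmost $\downarrow$ of a run of $\downarrow$'s. This move is allowed, creates no bond, and changes neither side. Repeat until no $\downarrow$ remains.

It therefore suffices to check eq. (5.6) on states $\psi(x_1,\dots,x_m)$ with no down electrons.

On such a state $Q\psi=\kappa(-1)^{m+1}WA\psi$, which we compute from eqs. (4.1)–(4.3). First,

$$\big((A'\eta+t\eta A')A\psi\big)(x;y)=[L]\,(O\psi)(y,x),$$

where $O$ acts on the first variable by $z^k\mapsto(t^{L-1-k}-t^{L-k}+\delta_{k0}t^L)z^k$. Applying $S^+$ then gives $(-1)^{m-1}[L]$ times the sum of $O$ over all particles. Next,

$$\eta S^+A\psi=0,\qquad \eta A'S^+A\psi=(-1)^mt^{L-1}[L]\,(1-N_0)\psi,$$

where $N_0$ is the occupation number of momentum $0$. The terms in $N_0$ cancel. On the Slater determinant with momenta $k_1,\dots,k_m$ we obtain

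$$Q=\kappa\,t^L[L]\Big(1+(t^{-1}-1)\sum_it^{-k_i}\Big).\tag{5.7}$$

Comparison with eq. (5.3) at $m=0$ gives $\kappa=t^{1-L}$. For general $m$, it shows that the word with up set $I$ is proportional to the Slater determinant with momenta $I$. There $K=\sum_{b\in I}b$, and eq. (5.6) follows.

The isomorphism of §3.2 intertwines irreducible modules whose matrices depend continuously on $t$. It can therefore be chosen continuously near any $t\neq1$. So eq. (5.6), and the commutators of $K$ with $S_b^\pm$ and $\eta_b$, extend from transcendental $t$ to all positive $t\ne1$.

Since $D=\sum_{b\in I}c_b^+c_b$, the Hamiltonian is quadratic in the fermions for each $I$. At a descent its one-particle matrix is

$$\begin{pmatrix}L(1-p_a)+U&-L(1-p_a)\\-Lp_a&Lp_a\end{pmatrix}.\tag{5.8}$$

This has trace $L+U$ and determinant $LUp_a$, so its eigenvalues are $\varepsilon_a^\pm$. The other modes are already diagonal. **This proves (A).**

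Now declare the words orthogonal. For each descent $a$, give the squared norm a factor $p_a$ if $a-1\in J$ and a factor $1-p_a$ if $a\in J$. As $0<p_a<1$, this scalar product is positive. The modes $\ell_a^+$ and $h_a^+$ are orthogonal, so $K$ and $D$ are self-adjoint.

The only noncommuting terms in $K/L$ and $D$ are the two projectors $h_a^+h_a$ and $c_{a-1}^+c_{a-1}$ at the same descent. Every projector $P$ satisfies $\operatorname{ad}_P^3=\operatorname{ad}_P$, which gives eq. (2.8). **This proves (B).**

### 5.4 Quantum affine symmetry

We use the affine Schur–Weyl construction in the form of Varagnolo and Vasserot [12, Theorem 3.3]. Take two adjacent blocks $i,i+1$ of type $t$ in a module of the affine Hecke algebra, and insert $Y^r$, $r\in\mathbb Z$, at the moving position of $E_i$ and $F_i$. After normalization by $t^{-(n_i+n_{i+1})/2}$ and constants, these operators are the Drinfeld generators of a level-zero action of $U_q(\widehat{sl}_2)$. The same holds for type $-1$, by the automorphism $T\mapsto-tT^{-1}$, $Y\mapsto Y^{-1}$.

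For blocks 1, 2 the generators are

$$t^{-N/2}\sum_bt^{rb}S_b^+,\qquad \sum_bt^{rb}S_b^-.\tag{5.9}$$

They commute with $K$ by §5.2, and they preserve $D$ and $N$.

For blocks 3, 4, after conjugation by a function of $D$, the generators are

$$\sum_bt^{rb}\eta_b,\qquad \sum_bt^{rb}\bar\eta_b,\qquad\text{where }\ \bar\eta=t^{-(n_3+n_4)/2}F_3\,(-t)^D.\tag{5.10}$$

The operator $\eta_b$ lowers $K$, $D$ and $N$ by $L-1$, $1$ and $2$. We must show that $\bar\eta_b$ raises $K$ by $L-1$.

The operator $\eta_b$ maps the words on which it is allowed bijectively to those on which $\bar\eta_b$ is allowed. Both sets of words are closed under the replacement (5.5), so their spans are invariant under $K$. On the first span, with $w=t^b$ omitted from the lists,

$$\bar\eta_b\eta_b=t^{-(n_3+n_4)/2}\beta(w,\mathbf w_3)\,\beta(\mathbf w_4,w).$$

A bond $\bullet\,\circ$ contributes $t^{-1}\beta(t^{a-1},w)\beta(w,t^a)=1$ to this product, as does a bond ${\uparrow}{\downarrow}$. Hence $\bar\eta_b\eta_b$ commutes with $K$. So $\bar\eta_b$ shifts $K$ in the same way as the inverse of $\eta_b$, as required.

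The two actions involve disjoint sets of positions, so they commute. **This proves (C).**

## §6 Examples

### 6.1 Two electrons

The matrix (5.8) can be checked without the Hecke algebra. Take $m=n=1$ and states of degree $a-1$ modulo $L$, where $1\le a\le L-1$. Let $\chi$ be the sum of all monomials $x^iy^k$ in this class.

The polynomial $\chi$ vanishes at pairs of distinct sites, and $\chi(1,t)=[L]$. Hence $D\psi=\psi(1,t)\,\chi/[L]$. The two homogeneous parts of $\chi$ have degrees $a-1$ and $a-1+L$, and their values at $(1,t)$ are $[a]$ and $[L]-[a]$. On their span $H$ has eigenvalues $a-1+\varepsilon_a^\pm$, in agreement with eq. (2.7).

### 6.2 Multiplets

Eq. (2.7) can be read directly from the word belonging to $(I,J)$:

- A bond on the labels $a-1,a$ contributes $a-1+\varepsilon_a^-$ if it is ${\uparrow}{\downarrow}$, and $a-1+\varepsilon_a^+$ if it is $\bullet\,\circ$.
- Outside the bonds, $\uparrow$ or $\downarrow$ at $b$ contributes $b$, each $\bullet$ contributes $L-1+U$, and each $\circ$ contributes $0$.

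A run of $k$ singly occupied labels outside the bonds must read ${\downarrow}\cdots{\downarrow}{\uparrow}\cdots{\uparrow}$, which gives $k+1$ states of equal energy. A run of empty and doubly occupied labels must read $\circ\cdots\circ\bullet\cdots\bullet$, which gives a charge multiplet in the same way.

### 6.3 The rational and strong-coupling limits

The matrix of $D$ on monomials is rational in $t$ and regular at $t=1$. By continuity of the characteristic polynomial, (A) holds at $t=1$ with $p_a=a/L$. This is the Gebhard–Ruckenstein formula [10].

For general $t$, take $N=L$ and let $U\to\infty$. Then $\varepsilon_a^-\to Lp_a$, and only words in $\uparrow$ and $\downarrow$ keep a finite energy:

$$E=\frac{L(L-1)}2+\sum_{\text{bonds}}\big(Lp_a-a\big).\tag{6.1}$$

Up to the constant, these are the energies and degeneracies of the $q$-deformed Haldane–Shastry chain [7, 8], with coupling $q^{-1}-q$ in Lamers's normalization. At $t=1$ the sum vanishes. The next order then gives $-a(L-a)/U$ per bond, which is the ordinary Haldane–Shastry spectrum.

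### 6.4 Ferromagnetism at finite coupling

Let $N=L$, $U>0$ and $0<t<1$. Then $Lp_a>a$, and we put

$$U_c=\max_{1\le a\le L-1}\frac{a(L-a)}{Lp_a-a}.\tag{6.2}$$

*For $U>U_c$ the ground states are exactly the $L+1$ states of the fully polarized multiplet ${\downarrow}\cdots{\downarrow}{\uparrow}\cdots{\uparrow}$. For $U<U_c$ this multiplet is excited.*

To prove this, measure energies from the polarized value $L(L-1)/2$. A bond at $a$ costs $\varepsilon_a^\pm-a$. The characteristic polynomial of the matrix (5.8), evaluated at $a$, is

$$U(Lp_a-a)-a(L-a).$$

If $U<U_c$, this is negative for some $a$, so $\varepsilon_a^-<a$. The word with $a$ up spins followed by $L-a$ down spins then has lower energy.

If $U>U_c$, it is positive for all $a$. The term $a=L-1$ in eq. (6.2) shows that $U>L-1$, so $a<(L+U)/2$ and hence $\varepsilon_a^\pm>a$. Outside the bonds, $\bullet$ and $\circ$ occur equally often, and each such pair costs at least $U-L+2>0$. Every other word therefore has higher energy.

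For $t\ge1$ we have $Lp_a\le a$, so the polarized multiplet is excited at every finite $U>0$. The ferromagnetic ground state is thus a consequence of the trigonometric deformation.
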